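\documentclass[10pt]{article}
\usepackage[textwidth=135mm,textheight=205mm,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathrm M}
\newcommand{\A}{\mathcal A}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\urk}{\operatorname{urk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\T}{^{\mathsf T}}

\title{Rank-\(k\) nonincreasing maps on tensor spaces\\ and irreducible cones}
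\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the additive maps from a tensor space of any order to a matrix space that send tensors of rank at most \(k\) to matrices of rank at most \(k\). Over arbitrary fields, either all values have rank at most \(k\), or the map is a flattening followed by a field embedding and by multiplication with two fixed matrices. For linear maps on tensors of order two this is a theorem of Huang, due to Loewy over infinite fields. Over an infinite field we also treat the rank defined by an arbitrary irreducible cone. If a linear map sends rank at most \(k\) to rank at most \(k+c\), where \(0\le c\le k-2\), then either all its values have rank at most \(k+c\), or it raises no rank by more than \(c\). The bound is optimal, and the statement fails for \(c\ge k\). We give applications to maps between tensor spaces and to symmetric and alternating tensors.
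\end{abstract}

\section{Introduction}
Let \(\F\) and \(\K\) be fields, let \(T=T(\F)=\F^{n_1}\otimes\cdots\otimes\F^{n_d}\), and fix \(k\ge1\). The rank of \(X\in T\) is the least number of decomposable tensors \(u_1\otimes\cdots\otimes u_d\) with sum \(X\). An additive map \(\phi:T\to\M_{p,q}(\K)\) is \emph{rank-\(k\) nonincreasing} if
\[
 \rk X\le k\quad\Longrightarrow\quad\rk\phi(X)\le k .
\]
The \emph{upper rank} \(\urk(\im\phi)\) is the largest rank of a value of \(\phi\).

For \(J\subseteq\{1,\dots,d\}\) put \(u_J=\bigotimes_{j\in J}u_j\). The \emph{flattening} \(X\mapsto X_J\) is the linear map that takes \(u_1\otimes\cdots\otimes u_d\) to the matrix \(u_Ju_{J^c}\T\). We call \(\phi\) \emph{standard} if
\begin{equation}\label{eq:standard}
 \phi(X)=MX_J^{\tau}N
\end{equation}
for some \(J\), some matrices \(M,N\) over \(\K\), and some field embedding \(\tau:\F\to\K\) applied entrywise. A standard map never increases rank.

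\begin{theorem}[Tensors over arbitrary fields]\label{thm:main}
An additive map \(\phi:T\to\M_{p,q}(\K)\) is rank-\(k\) nonincreasing if and only if it is standard or \(\urk(\im\phi)\le k\). If \(\K=\F\) and \(\phi\) is linear, one may take \(\tau\) to be the identity in the standard case.
\end{theorem}

For \(d=2\) the two nontrivial flattenings are \(X\) and \(X\T\). The case \(d=2\), \(\K=\F\), with \(\phi\) linear, is the main theorem of Huang \cite[Theorem~1.1]{Huang}. It was proved earlier by Loewy for endomorphisms over infinite fields \cite{Loewy,LoewyII}, by Botta for \(k=1\) \cite{Botta}, and by Huang and Tsai for \(k=2\) and \(|\F|\ge5\) \cite{HT}. For \(k=1\), preservers of decomposable tensors go back to Westwick \cite{Westwick}, and additive maps were studied by Kuzma \cite{Kuzma} and Lim \cite{Lim}. For \(d\ge3\) and \(k\ge2\), the closest result we know is that of Gesmundo, Han and Lovitz on invertible linear operators of a complex tensor space \cite[Theorem~1.1]{GHL}. Corollary~\ref{cor:tensor} extends it to additive maps between different tensor spaces over any fields, without invertibility.

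Huang reduces to square outputs of size \(r=k+1\). He shows that the determinant of the output is, as a function, a combination of \(r\)-minors of the input, and therefore needs at least \(r^2\) linear coordinates. For \(d\ge3\) there are other equations of degree \(r\). Strassen's quartics vanish on the \(3\times3\times3\) tensors of rank three, whose flattenings have no \(4\)-minors \cite{Strassen}. We keep Huang's reduction and his count of coordinates, but obtain the count without knowing the equations. A determinant vanishes when one row does, hence on a subspace of codimension at most \(r\). We show that this property forces its polarization to degenerate, under a torus, to that of a combination of minors of one flattening.

Over an infinite field, no tensor structure is needed. Let \(E\) be a finite-dimensional \(\F\)-space. An \emph{irreducible cone} in \(E\) will mean a spanning subset \(S\) that is closed under scalar multiplication and irreducible in the Zariski topology. Write \(\rk_SX\) for the least number of elements of \(S\) with sum \(X\).

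\begin{theorem}[Irreducible cones]\label{thm:cone}
Let \(\F\) be an infinite subfield of \(\K\), let \(S\subseteq E\) be an irreducible cone, and let \(\phi:E\to\M_{p,q}(\K)\) be \(\F\)-linear. Suppose \(0\le c\le k-2\). Then
\[
 \rk_SX\le k\quad\Longrightarrow\quad\rk\phi(X)\le k+c
\]
holds if and only if \(\urk(\im\phi)\le k+c\) or
\begin{equation}\label{eq:excess}
 \rk\phi(X)\le\rk_SX+c\qquad\text{for all }X\in E .
\end{equation}
The equivalence also holds for \(c=k-1\), provided \(\urk(\im\phi)\ne2k\).
\end{theorem}

Taking \(c=0\), a rank-\(k\) nonincreasing map with a value of rank greater than \(k\) has rank at most one on \(S\). A matrix of linear forms that has rank one on a variety is a classical source of equations for its secant varieties; see \cite{LO,CK}. Theorem~\ref{thm:cone} gives the converse. If the \((k+1)\)-minors of a matrix of linear forms are not all zero and vanish on the \(k\)th secant variety of an irreducible nondegenerate variety, then the matrix has rank at most one on that variety.

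The proof of Theorem~\ref{thm:cone} is independent of that of Theorem~\ref{thm:main}. It uses divisor class groups to find a kernel vector of low degree for a sum of few points, and extends this vector to sums of any length. Examples~\ref{ex:range}--\ref{ex:finite} show that \eqref{eq:excess} is optimal, that the theorem fails for \(c\ge k\), and that neither irreducibility nor the hypothesis on \(\F\) can be dropped. In the one remaining case, \(c=k-1\) and \(\urk(\im\phi)=2k\), we prove \eqref{eq:excess} only when \(\rk_SX\ge c\) or \(k\le2\).

\section{Multilinear forms on tensor spaces}\label{sec:forms}
In this section \(\K\) is algebraically closed, of any characteristic, \(T=T(\K)\), and \(r\ge2\). We write \(e_\alpha\) for the standard basis tensors and \(x_\alpha\) for the coordinates, where \(\alpha=(\alpha_1,\dots,\alpha_d)\).

Two decomposable tensors are \emph{adjacent} if they can be written with the same factors in all but at most one position. Their sum is then decomposable. Let \(\A_r\) be the space of symmetric \(r\)-linear forms \(D\) on \(T\) such that
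\[
 D(v,v',X_3,\dots,X_r)=0\qquad\text{for adjacent }v,v'\text{ and all }X_i\in T .
\]
In characteristic zero this is the prolongation description of the degree-\(r\) equations for tensors of rank less than \(r\) \cite{LM}. The \emph{radical} of \(D\) is \(\rad D=\{X:D(X,\cdot\,,\dots,\cdot)=0\}\).

In small characteristic \(D\) cannot be recovered from \(D(X,\dots,X)\). We use instead the polynomial
\[
 f_D=\sum_{\{\alpha^1,\dots,\alpha^r\}}D(e_{\alpha^1},\dots,e_{\alpha^r})\,x_{\alpha^1}\cdots x_{\alpha^r},
\]
summed over the \(r\)-element sets of indices. Each \(e_\alpha\) is adjacent to itself, so \(f_D\ne0\) whenever \(0\ne D\in\A_r\).

\begin{lemma}\label{lem:exp}
If \(D\in\A_r\) and \(v_1,\dots,v_\ell\) are decomposable, then
\[
 f_D(v_1+\dots+v_\ell)=\sum_{i_1<\dots<i_r}D(v_{i_1},\dots,v_{i_r}).
\]
\end{lemma}
\begin{proof}
Let \(B\) be the quotient of the symmetric algebra of \(T\) by the products \(vv'\) of adjacent tensors. Then \(D\) induces a linear form on the degree-\(r\) part of \(B\). Put \(\varepsilon(X)=\prod_\alpha(1+x_\alpha e_\alpha)\in B\). Applying \(D\) to the degree-\(r\) part of \(\varepsilon(X)\) gives \(f_D(X)\). Since \(e_\alpha^2=0\), we have \(\varepsilon(X+Y)=\varepsilon(X)\varepsilon(Y)\).

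We claim that \(\varepsilon(v)=1+v\) for decomposable \(v\), and use induction on the number of factors of \(v\) that are not multiples of coordinate vectors. If there are none, the claim is clear. Otherwise, expanding one such factor writes \(v\) as a sum of pairwise adjacent tensors \(v^{(i)}\) to which the induction hypothesis applies. Hence \(\varepsilon(v)=\prod_i(1+v^{(i)})=1+v\). The lemma follows from \(\varepsilon(\sum v_i)=\prod(1+v_i)\).
\end{proof}

\begin{lemma}\label{lem:relation}
Let \(w\) be a morphism from an irreducible variety \(Y\) to a vector space, whose image spans a subspace of dimension \(h<r\). For general \(y_1,\dots,y_r\in Y\) there is a relation \(\sum t_iw(y_i)=0\) with all \(t_i\ne0\).
\end{lemma}
\begin{proof}
As \(Y^r\) is irreducible, for a general tuple any \(h\) of the vectors \(w(y_i)\) form a basis of the span. Each \(w(y_i)\) is then a combination of the others. The space of relations thus lies in no coordinate hyperplane, and so does not lie in their union.
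\end{proof}

The next proposition takes the place of \cite[Lemmas~2.1 and~2.2]{Huang}.

\begin{proposition}\label{prop:concise}
Let \(0\ne D\in\A_r\). If the restriction of \(D\) to a subspace \(T'\) of codimension at most \(r\) is zero, then \(\codim\rad D\ge r^2\).
\end{proposition}
\begin{proof}
Put \(s=\codim T'\) and \(n=\codim\rad D\). Consider all triples \(([D],T',T'')\) in which \([D]\in\mathbb P(\A_r)\), the subspaces \(T',T''\) have codimensions \(s,n\), the restriction of \(D\) to \(T'\) is zero, and \(T''\subseteq\rad D\). They form a nonempty closed subset of the product of \(\mathbb P(\A_r)\) with two Grassmannians. This set is stable under the torus that rescales the coordinates in each tensor factor. A torus acting on a nonempty projective variety has a fixed point \cite[Theorem~10.4]{Borel}, and we replace our triple by a fixed one. The \(e_\alpha\) have distinct weights, so \(T'\) and \(T''\) are now coordinate subspaces. Write
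\[
 T'=\{X:x_\alpha=0\text{ for }\alpha\in\Lambda\},\qquad|\Lambda|=s .
\]
The nonzero polynomial \(f=f_D\) vanishes on \(T'\), so \(s\ge1\), and it involves at most \(n\) variables. We show that it involves at least \(r^2\).

Let \(J\) be the set of positions at which the members of \(\Lambda\) do not all agree. Write a decomposable tensor as \(v(a,b)\), where \(a=(u_j)_{j\in J}\) and \(b=(u_j)_{j\notin J}\). Then
\[
 x_\alpha(v(a,b))=w_\alpha(a)\,\mu(b)\qquad(\alpha\in\Lambda)
\]
for distinct monomials \(w_\alpha\) and a single monomial \(\mu\). Put \(w=(w_\alpha)_{\alpha\in\Lambda}\).

\smallskip
\emph{Claim. Let \(Y\) be an irreducible variety of tuples \(a\) such that \(w(Y)\) spans a space of dimension less than \(r\). Then \(f\) vanishes on the span of the tensors \(v(a,b)\) with \(a\in Y\) and \(b\) arbitrary.}

Let \(v_1,\dots,v_r\) be general tensors of this kind. Lemma~\ref{lem:relation}, applied to \((a,b)\mapsto\mu(b)w(a)\), gives nonzero \(t_i\) with \(\sum t_iv_i\in T'\). By Lemma~\ref{lem:exp},
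\[
 0=f\Bigl(\sum t_iv_i\Bigr)=t_1\cdots t_r\,D(v_1,\dots,v_r).
\]
By density, \(D\) vanishes on all \(r\)-tuples of such tensors. A second application of Lemma~\ref{lem:exp} proves the claim.

\smallskip
If \(s<r\), the claim applied to the space of all \(a\) gives \(f=0\). Hence \(s=r\), and in particular \(J\ne\varnothing\).

For \(\gamma\in\K^\Lambda\) put \(g_\gamma=\sum\gamma_\alpha w_\alpha\), a multilinear form in the vectors \(u_j\), \(j\in J\). It is irreducible for general \(\gamma\). Indeed, a factorization divides \(J\) into nonempty sets \(J_1,J_2\) such that the corresponding flattening of \(g_\gamma\) has rank at most one. These are finitely many closed conditions on \(\gamma\). If one of them held for all \(\gamma\), any two members of \(\Lambda\) would agree on \(J_1\) or on \(J_2\). Matrix positions that pairwise share a row or a column all lie in one row or all lie in one column. So all members of \(\Lambda\) would agree on \(J_1\), or all on \(J_2\), contrary to the definition of \(J\).

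For general \(\gamma\), apply the claim to the irreducible hypersurface \(Y=\{g_\gamma=0\}\), on which \(w\) takes values in a hyperplane of \(\K^\Lambda\). A multilinear form vanishing on \(Y\) is a scalar multiple of \(g_\gamma\). The span in the claim is therefore
\[
 T_\gamma=\Bigl\{X:\sum_{\alpha\in\Lambda}\gamma_\alpha X[\alpha]=0\Bigr\},
\]
where \(X[\alpha]\) is the row of \(X_J\) indexed by \((\alpha_j)_{j\in J}\). The spaces \(T_\gamma\) form a vector bundle over \(\K^\Lambda\setminus\{0\}\), so \(f\) vanishes on all of them. In other words, \(f(X)=0\) whenever the \(r\) rows \(X[\alpha]\) are linearly dependent.

In particular, every monomial of \(f\) contains a variable from each of these rows. As \(\deg f=r\), the polynomial \(f\) is multilinear in the rows, and it is alternating. It is thus a nonzero combination of their maximal minors. Distinct minors have no monomial in common, so \(f\) involves at least \(r^2\) variables.
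\end{proof}

\section{Additive maps over arbitrary fields}\label{sec:additive}
A nonzero additive map from an \(\F\)-space to a \(\K\)-space exists only when the two fields have the same prime field \(\F_0\), and it is then \(\F_0\)-linear. A quadratic form over \(\K\) that vanishes on \(\F_0^n\) is zero, as one sees from its values at \(e_i\) and \(e_i+e_j\). Working with one vector variable at a time gives the following fact, which holds also for \(\F_0=\F_2\).
\begin{itemize}
\item[(Q)] Suppose a polynomial over \(\K\) is homogeneous of degree at most two in each of several vector variables. If it vanishes at all \(\F_0\)-points, it is zero.
\end{itemize}

For \(r\times r\) matrices let \(\Delta(A_1,\dots,A_r)\) be the coefficient of \(t_1\cdots t_r\) in \(\det\sum t_iA_i\). This is a symmetric \(r\)-linear form, and
\begin{equation}\label{eq:polar}
 \Delta(A_1,\dots,A_r)=\sum_{H\subseteq\{1,\dots,r\}}(-1)^{r-|H|}\det\sum_{i\in H}A_i .
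\end{equation}

\begin{lemma}\label{lem:ann}
Let \(r\ge3\) and \(A,B\in\M_r(\K)\). Suppose \(\rk A\ge2\) and \(\Delta(A,B,\cdot\,,\dots,\cdot)=0\). Then \(\im B\subseteq\im A\). If \(A\) is invertible, then \(B\in\K A\).
\end{lemma}
\begin{proof}
Changes of bases multiply \(\Delta\) by a nonzero scalar, so we may take \(A=\diag(I_h,0)\) with \(h\ge2\). Let \(i\le h\) and \(l,m\ne i\). Fill the last \(r-2\) arguments with matrix units occupying the rows other than \(i,l\) and the columns other than \(i,m\). This gives
\[
 b_{lm}+a_{lm}b_{ii}=0 .
\]
If \(l>h\), choosing \(i\in\{1,2\}\setminus\{m\}\) shows that \(b_{lm}=0\). If \(h=r\) and \(l\ne m\), choosing \(i\notin\{l,m\}\) shows that \(b_{lm}=0\) and \(b_{ll}=-b_{ii}=b_{mm}\).
\end{proof}

\begin{proposition}\label{prop:square}
Let \(r\ge3\). Suppose an additive map \(\theta:T(\F)\to\M_r(\K)\) has an invertible value and is singular on every tensor of rank less than \(r\). Then \(\rk\theta(v)\le1\) for every decomposable \(v\).
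\end{proposition}
\begin{proof}
We may assume that \(\K\) is algebraically closed. Fix \(v\), and fix decomposable \(z_1,\dots,z_\ell\) such that \(\theta(\sum z_i)\) is invertible. Let \(U_j\) be the \(\F_0\)-span of the \(j\)th factors of \(v,z_1,\dots,z_\ell\). The natural map from the tensor product of the \(U_j\) over \(\F_0\) to \(T(\F)\) does not increase rank. Composing with it, we may assume \(\F=\F_0\). Extend \(\theta\) to a \(\K\)-linear map on \(T(\K)\) and put
\[
 D(X_1,\dots,X_r)=\Delta\bigl(\theta(X_1),\dots,\theta(X_r)\bigr).
\]

For decomposable \(v_1,\dots,v_r\in T(\F_0)\), the proper subsets contribute nothing to \eqref{eq:polar}. Thus \(D(v_1,\dots,v_r)=\det\theta(\sum v_i)\), and this is zero if \(v_1,v_2\) are adjacent. For such a pair, \(D(v_1,\dots,v_r)\) is quadratic in each shared factor and linear in every other factor. By (Q) it vanishes over \(\K\) too. Hence \(D\in\A_r\).

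To see that \(D\ne0\), sort the monomials of \(\det\sum t_i\theta(z_i)\) by the set \(I\) of variables they contain, as in \cite[Lemma~2.1]{Huang}. Only sets with \(|I|\le r\) occur. At \(t=(1,\dots,1)\), the set \(I\) contributes \(\sum_{H\subseteq I}(-1)^{|I|-|H|}\det\theta(\sum_{i\in H}z_i)\). This is zero for \(|I|<r\) and is a value of \(D\) for \(|I|=r\). The total is nonzero, so \(D\ne0\).

The form \(D\) restricts to zero on the subspace where the first row of \(\theta\) vanishes, which has codimension at most \(r\). Also \(\ker\theta\subseteq\rad D\). By Proposition~\ref{prop:concise}, the map \(\theta:T(\K)\to\M_r(\K)\) is surjective. Consequently \(\Delta(\theta(v_1),\theta(v_2),\cdot\,,\dots,\cdot)=0\) on all of \(\M_r(\K)\) whenever \(v_1,v_2\in T(\K)\) are adjacent.

Choose \(A=\theta(u_1\otimes\cdots\otimes u_d)\), with \(u_j\in\K^{n_j}\), of the largest possible rank \(h\). Suppose \(h\ge2\). For general \(u'_1,\dots,u'_d\), all the matrices
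\[
 A_j=\theta(u'_1\otimes\cdots\otimes u'_j\otimes u_{j+1}\otimes\cdots\otimes u_d),\qquad0\le j\le d,
\]
have rank \(h\). Lemma~\ref{lem:ann} applies to each pair \(A_{j-1},A_j\). It gives \(\im A_d\subseteq\im A\) if \(h<r\), and \(A_d\in\K A\) if \(h=r\). General decomposable tensors span \(T(\K)\), so both conclusions contradict surjectivity. Hence \(h\le1\).
\end{proof}

The rank-one case is in the tradition of \cite{Westwick,Botta,Kuzma,Lim}. We include a proof of the form we need.

\begin{lemma}\label{lem:one}
An additive rank-one nonincreasing map \(\phi:T(\F)\to\M_{p,q}(\K)\) with \(\urk(\im\phi)\ge2\) is standard.
\end{lemma}
\begin{proof}
Put \(\beta(u_1,\dots,u_d)=\phi(u_1\otimes\cdots\otimes u_d)\). After permuting rows and columns and rescaling, there is a tuple \(o\) with \(\beta(o)_{11}=1\). Restrict \(\beta\) to finite-dimensional \(\F_0\)-subspaces \(U_j\ni o_j\). In coordinates it is a matrix of multilinear polynomials over \(\K\), whose \(2\)-minors are zero by (Q). Unique factorization writes it as a polynomial column times a polynomial row. By multilinearity, for some \(J\) the column depends only on \(a=(u_j)_{j\in J}\) and the row only on \(b=(u_j)_{j\notin J}\). Writing \(o=(a_0,b_0)\), we obtain
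\begin{equation}\label{eq:split}
 \beta(a,b)=x(a)\,y(b)\T,\qquad x(a)=\beta(a,b_0)e_1,\quad y(b)=\beta(a_0,b)\T e_1 ,
\end{equation}
on these subspaces. One \(J\) satisfies \eqref{eq:split} for all tuples. Otherwise we could choose the \(U_j\) to contain a counterexample for each of the finitely many \(J\). Since \(\urk(\im\phi)\ge2\), both \(J\) and \(J^c\) are nonempty.

Let \(\lambda\in\F\), \(i\in J\) and \(j\notin J\). Denote by \(\lambda_ia\) and \(\lambda_jb\) the tuples in which \(u_i\), respectively \(u_j\), is multiplied by \(\lambda\). Then \(x(\lambda_ia)y(b)\T=x(a)y(\lambda_jb)\T\) for all \(a,b\). As \(x\) and \(y\) are nonzero functions, there is a scalar \(\tau(\lambda)\), independent of \(i\) and \(j\), such that
\[
 x(\lambda_ia)=\tau(\lambda)x(a),\qquad y(\lambda_jb)=\tau(\lambda)y(b).
\]
The function \(\tau\) is additive and multiplicative, and \(\tau(1)=1\). Thus \(x\) and \(y\) are \(\tau\)-semilinear in each factor. Hence \(x(a)=Mu_J^\tau\) and \(y(b)=N\T u_{J^c}^\tau\) for fixed \(M,N\), which is \eqref{eq:standard}.
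\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both kinds of map are rank-\(k\) nonincreasing. Conversely, let \(\phi\) be rank-\(k\) nonincreasing with \(\rk\phi(X_0)\ge r=k+1\) for some \(X_0\). Suppose \(\rk\phi(v)\ge2\) for a decomposable \(v\). Then \(k\ge2\). For general \(M\in\M_{r,p}\) and \(N\in\M_{q,r}\) over the algebraic closure of \(\K\), the matrix \(M\phi(X_0)N\) is invertible and \(\rk M\phi(v)N\ge2\). This contradicts Proposition~\ref{prop:square}. So \(\phi\) is rank-one nonincreasing, and Lemma~\ref{lem:one} shows that it is standard. The last assertion follows from \(\phi(\lambda X)=\tau(\lambda)\phi(X)\).
\end{proof}

\section{Rank sequences of irreducible cones}\label{sec:cones}
In Theorem~\ref{thm:cone} we may take \(\K\) algebraically closed. Expanding polynomials over \(\K\) in an \(\F\)-basis of \(\K\) shows that \(\phi\) is Zariski continuous. The closure \(V\) of \(\phi(S)\) in \(\M_{p,q}(\K)\) is therefore irreducible. It is stable under all scalars from \(\K\), because \(\F\) is infinite. Put
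\[
 \rho(j)=\max\{\rk(v_1+\dots+v_j):v_i\in V\},\qquad\rho(0)=0 .
\]
By density, \(\rho(j)\) is the largest rank of \(\phi(X)\) with \(\rk_SX\le j\). The sequence is nondecreasing, and its eventual value \(\rho(\infty)\) is \(\urk(\im\phi)\). For general \(M\in\M_{n,p}\) and \(N\in\M_{q,n}\), the closure of \(MVN\) has rank sequence \(\min\{n,\rho(j)\}\). We refer to this replacement as \emph{passing to size \(n\)}.

\subsection{Two degree counts}
\begin{lemma}\label{lem:up}
If \(\rho(j)<2j\), then \(\rho(j+1)\le\rho(j)+1\).
\end{lemma}
\begin{proof}
Put \(e=\rho(j+1)-\rho(j)\). For suitable \(v_i\in V\), the matrix \(\sum_{i\le j+1}t_iv_i\) has a square submatrix of size \(\rho(j+1)\) with nonzero determinant. On each hyperplane \(t_i=0\) this submatrix has corank at least \(e\), so its determinant is divisible by \(t_i^e\). Hence \((j+1)e\le\rho(j)+e\), which gives \(e<2\).
\end{proof}

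\begin{lemma}\label{lem:degree}
Suppose \(V\subseteq\M_n\) and \(\rho(m-1)=\rho(m)=s<n\). For \(v_1,\dots,v_\ell\in V\), every monomial of \(\det\sum t_iv_i\) has total degree at most \(2s-n\) in any \(m-1\) of the variables.
\end{lemma}
\begin{proof}
Let \(A\) be a sum of \(m-1\) elements of \(V\), and let \(B\) lie in the span of \(V\). It suffices to show that \(\det(tA+B)\) has no term of degree greater than \(2s-n\). As \(V^{m-1}\) is irreducible, we may assume \(\rk A=s\), and then \(A=\diag(I_s,0)\). For \(v\in V\), all \((s+1)\)-minors of \(A+tv\) vanish. As in Flanders's argument \cite{Flanders}, their linear terms show that the lower right block of \(v\), of size \(n-s\), is zero. The same then holds for \(B\). A nonzero term in the expansion of \(\det(tA+B)\) takes \(n-s\) entries from each off-diagonal block, and so only \(2s-n\) from the upper left block.
\end{proof}

\subsection{Kernel vectors}
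Let \(\nu:Z\to V\) be the normalization. Its coordinate ring \(R\) is a normal domain with a nonnegative grading, \(R=\K\oplus R_+\), in which the entries of \(\nu\) have degree one. Let \(o\in Z\) be the point defined by \(R_+\). The product \(Z^m\) is a normal irreducible variety with coordinate ring \(R^{\otimes m}\). Its \emph{faces} are the subvarieties \(\{z_i=o\}\).

We use two facts about the divisor class group of a normal noetherian domain. The kernel of the map to the class group of a localization is generated by the prime divisors that disappear in the localization \cite[Corollary~7.2]{Fossum}. If the domain is nonnegatively graded with a field in degree zero, localization at the ideal of positive-degree elements does not change the class group \cite[Corollary~10.3]{Fossum}. The proof below is a variant of the usual seesaw argument.

\begin{lemma}\label{lem:free}
A finitely generated reflexive \(R^{\otimes m}\)-module of rank one that is free at the generic point of every face is free.
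\end{lemma}
\begin{proof}
Fix \(i\), let \(\pi_i:Z^m\to Z^{m-1}\) omit the \(i\)th coordinate, and let \(L\) be the function field of \(Z^{m-1}\). The ring \(R\otimes_\K L\) is a localization of \(R^{\otimes m}\), graded with \(L\) in degree zero. Its localization at \(R_+\otimes L\) is the local ring at the generic point of the \(i\)th face. By the second fact, the class of the module is zero over \(R\otimes L\). By the first, the class is a combination of prime divisors that do not dominate \(Z^{m-1}\). Each of these is the inverse image under \(\pi_i\) of a prime divisor.

Let \(U\) be the smooth locus of \(Z\), and let \(\mathcal L\) be the line bundle that the module defines on \(U^m\). We have shown that \(\mathcal L\) is a pullback under every \(\pi_i\). Fix \(z_0\in U\), and let \(\sigma_i:U^m\to U^m\) replace the \(i\)th coordinate by \(z_0\). Since \(\pi_i\sigma_i=\pi_i\), we have \(\sigma_i^*\mathcal L\cong\mathcal L\). The composite \(\sigma_1\cdots\sigma_m\) is constant, so \(\mathcal L\) is trivial. The complement of \(U^m\) has codimension at least two, and hence the module is free.
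\end{proof}

\begin{proposition}\label{prop:stall}
If \(\rho(m-1)=\rho(m)<2m\), then \(\rho(\infty)=\rho(m)\).
\end{proposition}
\begin{proof}
For \(m=1\) we have \(V=0\). Let \(m\ge2\), put \(s=\rho(m)\), and suppose \(\rho(\infty)>s\). Pass to size \(s+1\). The matrix
\[
 X=\nu(z_1)+\dots+\nu(z_m)
\]
over \(R^{\otimes m}\) has rank \(s\), and it has rank \(s\) at the generic point of each face. Its kernel is a graded reflexive module of rank one, free wherever an \(s\)-minor of \(X\) is invertible. By Lemma~\ref{lem:free} the kernel is free. It therefore has a homogeneous generator \(x\), unique up to a factor in \(\K^\times\). Likewise \(\ker X\T\) has a homogeneous generator \(y\). The columns of the adjugate lie in the first kernel and its rows in the second, so
\[
 \adj X=g\,xy\T,\qquad0\ne g\in R^{\otimes m}.
\]
Thus \(\deg x+\deg y\le s\le2m-1\). Transposing if necessary, we may assume \(\deg x\le m-1\).

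We show that \(x\) is symmetric in \(z_1,\dots,z_m\). Exchanging \(z_i\) and \(z_j\) fixes \(X\), so it multiplies \(x\) by \(\pm1\). In characteristic two there is nothing to prove. Otherwise \(2\nu(z_i)\) ranges over \(V\), and since \(\rho(m-1)=s\) there is a point with \(z_i=z_j\) at which \(X\) has rank \(s\). At this point \(\adj X\ne0\), so \(x\ne0\). The exchange fixes the point, and the sign is therefore \(+1\).

For every \(\ell\), the splitting \(R=\K\oplus R_+\) gives
\[
 R^{\otimes\ell}=\bigoplus_{I\subseteq\{1,\dots,\ell\}}R_+^{\otimes I}.
\]
An element of degree \(e\) has components only for \(|I|\le e\). Setting \(z_i=o\) for all \(i\notin H\) keeps exactly the components with \(I\subseteq H\). By symmetry,
\[
 x=\sum_{|I|\le m-1}\xi_{|I|}\bigl((z_i)_{i\in I}\bigr),
\]
where \(\xi_j\) is a symmetric vector with entries in \(R_+^{\otimes j}\). For \(\ell\ge m\), define \(x^{(\ell)}\ne0\) by the same sum, taken over subsets of \(\{1,\dots,\ell\}\). The vector
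\[
 \bigl(\nu(z_1)+\dots+\nu(z_\ell)\bigr)\,x^{(\ell)}
\]
is homogeneous of degree at most \(m\). Whenever all but \(m\) of the points are set equal to \(o\), it becomes \(Xx=0\). All its components therefore vanish. Since \(R^{\otimes\ell}\) is a domain, \(\det\sum_{i\le\ell}\nu(z_i)=0\). So \(\rho(\ell)\le s\) for every \(\ell\), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Each of the two alternatives gives the stated implication. Conversely, assume \(\rho(k)\le k+c<\rho(\infty)\). We prove, by induction on \(c\), that \(\rho(j)\le j+c\) for all \(j\). Since \(c<k\), repeated use of Lemma~\ref{lem:up} gives this for \(j\ge k\). Suppose it fails for some \(j\), and let \(m-1\) be the largest such \(j\). Then \(2\le m\le k\) and
\[
 \rho(m-1)=\rho(m)=m+c<\rho(\infty).
\]
Proposition~\ref{prop:stall} forces
\begin{equation}\label{eq:mc}
 2\le m\le c .
\end{equation}
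This settles \(c\le1\). So far we have used only \(c<k\).

Now let \(c\ge2\). If \(\rho(k)<k+c\), the induction hypothesis applies, so we may assume \(\rho(k)=k+c\). For \(j\ge c+1\) we have \(\rho(j)\le j+c<2j\). By Lemma~\ref{lem:up} and Proposition~\ref{prop:stall}, from \(j=c+1\) onward the sequence increases by exactly one at each step until it reaches \(\rho(\infty)\). Comparing with its value at \(k\), we obtain
\[
 \rho(j)=\min\{j+c,\rho(\infty)\}\qquad(j\ge c+1).
\]
Either hypothesis on \(c\) in the theorem gives \(\rho(\infty)\ge2c+3\). Hence \(\rho(c+2)=2c+2\) and \(\rho(c+3)=2c+3\).

Pass to size \(n=2c+3\). For suitable \(v_i\in V\), the polynomial \(\det\sum_{i\le c+3}t_iv_i\) is nonzero and divisible by \(t_1\cdots t_{c+3}\). The quotient has degree \(c\ge m-1\), so any of its monomials has degree at least \(m-1\) in some \(m-1\) variables. The determinant thus has a monomial of degree at least \(2m-2\) in those variables. But Lemma~\ref{lem:degree} bounds this degree by \(2(m+c)-n=2m-3\). This contradiction completes the proof.
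\end{proof}

\subsection{Sharpness}
\begin{example}\label{ex:range}
Let \(S\) be the cone of matrices of rank at most one in \(\M_n(\F)\), with \(n>\max(k,c)\). The map \(X\mapsto\diag(X,x_{11}I_c)\) attains equality in \eqref{eq:excess} in every positive rank. For \(c\ge k\), the map \(X\mapsto\diag(X,X)\) sends rank at most \(k\) to rank at most \(k+c\) and satisfies neither alternative of Theorem~\ref{thm:cone}.
\end{example}

\begin{example}\label{ex:reducible}
Let \(k\ge2\), let \(E\) be the space of upper triangular matrices of size \(k+1\), and let \(S\) be the reducible cone of its members of rank at most one. The map \(\phi(X)=X+x_{11}E_{23}\) preserves the determinant. It is therefore rank-\(k\) nonincreasing and has an invertible value. Yet \(\phi(E_{11})\) has rank two.
\end{example}

\begin{example}\label{ex:finite}
Over \(\F_Q\), let \(S\) consist of the scalar multiples of the vectors \((a^Q,a^{Q-1}b,\dots,b^Q)\). These are the rational points of the cone over a rational normal curve. They form \(Q+1\) independent lines, which we take as coordinate axes. For \(2\le k\le Q\), the map \(x\mapsto\diag(x_1,\dots,x_{k+1})+x_1E_{23}\) violates the conclusion of Theorem~\ref{thm:cone} with \(c=0\). Thus Theorem~\ref{thm:main} has no analogue for symmetric tensors that holds over all fields.
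\end{example}

\section{Applications and open questions}
\subsection{Maps between tensor spaces}
Let \(\phi:T(\F)\to\K^{m_1}\otimes\cdots\otimes\K^{m_e}\) be additive, with \(e\ge2\). Call \(I\subseteq\{1,\dots,e\}\) \emph{large} if the flattening \(\phi(X)_I\) has rank greater than \(k\) for some \(X\).

\begin{corollary}\label{cor:tensor}
Suppose that all flattenings of \(\phi(X)\) have rank at most \(k\) whenever \(\rk X\le k\), and that for any two indices some large set contains exactly one of them. Then there are a field embedding \(\tau\), a partition \(J_1,\dots,J_e\) of \(\{1,\dots,d\}\) with empty parts allowed, and matrices \(M_i\) such that
\[
 \phi(u_1\otimes\cdots\otimes u_d)=M_1u_{J_1}^\tau\otimes\cdots\otimes M_eu_{J_e}^\tau .
\]
\end{corollary}
\begin{proof}
For each large \(I\), the map \(X\mapsto\phi(X)_I\) is standard by Theorem~\ref{thm:main}. The embedding is determined by \(\phi(\lambda X)=\tau(\lambda)\phi(X)\), so it does not depend on \(I\), and \(\phi(X)=\psi(X^\tau)\) for a unique \(\K\)-linear map \(\psi\). Regard \(\psi\) as a multilinear polynomial in vectors \(u_1,\dots,u_d\) and covectors \(\eta_1,\dots,\eta_e\). Its irreducible factors are multilinear in disjoint sets of these variables. For large \(I\), the standard form is a factorization that separates the \(\eta_i\) with \(i\in I\) from the others. Hence no irreducible factor contains two of the \(\eta_i\). Grouping the factors gives the result.
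\end{proof}

The first hypothesis holds if \(\phi\) sends rank at most \(k\) to rank, or border rank, at most \(k\). For a surjective map, the second depends only on \(k\) and the dimensions \(m_i\). For invertible complex linear operators it is the hypothesis of \cite[Theorem~1.1]{GHL}.

\subsection{Symmetric and alternating tensors}
\begin{corollary}\label{cor:sym}
Let \(\F\) be infinite and let \(E\) be the span of the tensors \(u^{\otimes d}\), \(u\in\F^n\). Suppose a linear map \(\phi:E\to\M_{p,q}(\F)\) has rank at most \(k\) on every linear combination of \(k\) such tensors. Then \(\urk(\im\phi)\le k\), or \(\phi(X)=MX_JN\) for some \(J,M,N\).
\end{corollary}
\begin{proof}
Assume \(\urk(\im\phi)>k\). Then \(\phi(u^{\otimes d})\) has rank at most one, by hypothesis if \(k=1\) and by Theorem~\ref{thm:cone} with \(c=0\) otherwise. Unique factorization gives \(\phi(u^{\otimes d})=x(u)y(u)\T\), with \(x,y\) homogeneous of degrees \(j\) and \(d-j\). Write \(x(u)=Mu^{\otimes j}\) and \(y(u)=N\T u^{\otimes(d-j)}\), and take \(J=\{1,\dots,j\}\).
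\end{proof}

In particular, a linear rank-\(k\) nonincreasing map from symmetric matrices over an infinite field to rectangular matrices has upper rank at most \(k\) or has the form \(X\mapsto MXN\).

\begin{corollary}\label{cor:alt}
Over any fields, if an additive map \(\bigwedge^d\F^n\to\M_{p,q}(\K)\) has rank at most \(k\) on every sum of \(k\) decomposable \(d\)-vectors, then all its values have rank at most \(k\).
\end{corollary}
\begin{proof}
Otherwise Theorem~\ref{thm:main} writes the value at \(u_1\wedge\dots\wedge u_d\) as \(x(u_J)y(u_{J^c})\T\), with \(J\) and \(J^c\) nonempty. Choose \(i\in J\) and \(j\notin J\), and fix the other vectors so that \(x\) and \(y\) are nonzero additive functions of \(u_i\) and \(u_j\). The product vanishes when \(u_i=u_j\). Then \(\F^n\) is the union of two proper subgroups, which is impossible.
\end{proof}

\subsection{Open questions}
\begin{enumerate}
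\item \emph{The boundary case.} Does Theorem~\ref{thm:cone} hold for \(c=k-1\) when \(\urk(\im\phi)=2k\)? By \eqref{eq:mc}, the inequality \eqref{eq:excess} can then fail only for \(1\le\rk_SX\le k-2\). The first undecided case is whether an irreducible cone can have \(\rho(1),\dots,\rho(4)\) equal to \(4,4,5,6\).
\item \emph{The number of coordinates.} Does every nonzero \(D\in\A_r\) satisfy \(\codim\rad D\ge r^2\)? Proposition~\ref{prop:concise} proves this when \(D\) vanishes on a subspace of codimension at most \(r\).
\end{enumerate}

\end{document}
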